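\documentclass[leqno]{amsart}

\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{convention}[defn]{Convention}
\newtheorem{no}[defn]{}
\numberwithin{equation}{defn}

\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
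\newcommand{\MDM}{\mathbf{\ul{M}DM}^{\mathrm{eff}}}
\newcommand{\MCor}{\mathbf{\ul{M}Cor}}
\newcommand{\MPST}{\mathbf{\ul{M}PST}}
\newcommand{\MNST}{\mathbf{\ul{M}NST}}
\newcommand{\cube}{\ol{\square}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Relative curves and motives with modulus]{Suslin homology of arbitrary relative curves and motives of curves with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Suslin complex with modulus of every normal proper relative curve over an excellent base, which may itself carry a modulus. From this we compute the motive with modulus of a curve over a perfect field, without resolution of singularities.
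\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sC\to S$ be a proper relative curve, $D$ an effective Cartier divisor on $\sC$, and $U=\sC\setminus|D|$. When $\sC$ is a good compactification of $U$, Suslin and Voevodsky identified the Suslin homology of $U/S$ with a relative Picard group \cite[Thm.~3.1]{SV96}. This leads to the motive of a curve \cite[Thm.~3.4.2]{Vo00}. R\"ulling and Yamazaki proved a version for the Suslin homology with modulus $D$ \cite[Thms.~1.1, 4.4]{RY16}. They assume that $S$ and $U$ are smooth over a field, that $\sC$ is normal, that $U\to S$ is affine, and that the generic points of $D$ lie in an affine open set. Koizumi and Miyazaki extended the computation in degree zero to $\Q$-divisors \cite[Thms.~4.13, 4.14]{KoM}.

In \cite{RY16} it was expected that the result would compute the motive with modulus of a curve. The category $\MDM$ of such motives has since been constructed \cite{KMSY3}. To work in it one needs the Suslin complex over a base which carries a modulus $E$ of its own. We denote this complex by $C_\bullet(\sC/S,D;E)$ and its homology by $H_i^S(\sC/S,D;E)$ (see Def.~\ref{defn:complex}). Our first result allows any $E$, and of the hypotheses just listed it keeps only normality.

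\begin{thm}\label{thm:intro}
Let $S$ be an integral excellent scheme, $\sC$ a normal integral scheme, and $p:\sC\to S$ a proper morphism with $1$-dimensional generic fiber. Let $D$ and $E$ be effective $\Q$-Cartier divisors on $\sC$ and $S$.
\begin{enumerate}
\item There is an explicit group $G$ of rational functions on $\sC$ (see Def.~\ref{defn:G}) such that $C_\bullet(\sC/S,D;E)$ is quasi-isomorphic to
\[[\,G\xr{\dv}C_0(\sC/S,D;E)\,].\]
We have $H_i^S(\sC/S,D;E)=0$ for $i\ge2$, and also for $i=1$ if $|D|$ meets the generic fiber.
\item Suppose that $S$ is affine, $E=0$, and $\sC\setminus|D|$ is regular. Let $\Sigma\subset\sC$ be the union of the images of those integral curves in geometric fibers which meet no prime cycle in $C_0(\sC/S,D;0)$. Then $\Sigma$ is closed. If $Y$ is the scheme-theoretic union of $\lceil D\rceil$ and $\Sigma_\red$, then (see \ref{no:Pic})
\[H_i^S(\sC/S,D;0)=\begin{cases}
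\widetilde{\Pic}(\sC,Y),&\text{if }i=0,\\
H^0(\sC,\sO^\times_{\sC|Y}),&\text{if }i=1,\\
0,&\text{if }i\ge2.\end{cases}\]
\end{enumerate}
\end{thm}

Thus $S$ may be singular or of mixed characteristic, the fibers of $U$ may contain complete curves or have dimension greater than one, and $D$ may be zero. The set $\Sigma$ is empty if some cycle is relatively ample, but it cannot be omitted in general (Example~\ref{ex:blowup}). For reduced $D$ we deduce that Suslin homology with and without modulus agree (Cor.~\ref{cor:main}). This answers the question in \cite[3.4(6)]{RY16} for all normal relative curves.

Our second result gives the expected motivic interpretation.

\begin{thm}\label{thm:motive}
Let $k$ be a perfect field, $C$ a smooth projective connected curve over $k$, and $D=\sum_x n_x x\neq0$ an effective divisor. Let $\sP$ be the relative Picard sheaf with bounded poles of Def.~\ref{defn:P}. Then $M(C,D)\cong\sP$ in $\MDM$, and for every modulus pair $(S,E)$ and every $i\in\Z$,
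\[\Hom_{\MDM}(M(S,E),M(C,D)[i])\cong\varinjlim_{S'}H^i_\Nis(S',\sP_{(S',E)}).\]
Here $S'$ runs through the normal modifications of $S$ which are isomorphisms outside $|E|$. In particular, for smooth $S$,
\[\Hom_{\MDM}(M(S,0),M(C,D)[i])\cong H^{i+1}_\Nis(S\times C,\sO^\times_{S\times C|S\times D}).\]
\end{thm}

The sheaf $\sP$ is an extension of Voevodsky's Picard sheaf of $C\setminus|D|$ by a sheaf with graded pieces $\sO_S(\lfloor iE/n_x\rfloor)\otimes_kk(x)$, $0<i<n_x$. The case $D=0$ is covered by \cite[Thm.~4]{KMSY3}.

In the proof of Theorem~\ref{thm:intro} we describe cycles by polynomials with divisibility conditions on the coefficients, and we contract them by a linear homotopy. Both ideas are from \cite{RY16}; see also \cite[Thm.~4.3]{BS19}. If $U\to S$ is not affine, the linear homotopy need not be finite over the base. The new points are the determination of the ideal in which the coefficients lie, and a correction term which restores finiteness.

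For Theorem~\ref{thm:motive} we need cube invariance of cohomology in the limit over all modifications. Saito's theorem \cite[Thm.~9.3]{Sa20} concerns a fixed normal crossings model, and Kelly--Miyazaki \cite{KeM} and Koizumi \cite{Ko} pass to the limit, for sheaves like our graded pieces, by resolution of singularities. In \S\ref{sec:coh} we give a direct argument. Its main lemma is an algebraic relative of the vanishing theorems of Bartenwerfer \cite{Ba82} and van der Put \cite{vdP82} for polydiscs, which are also used to prove homotopy invariance in \cite{MRS}.

\begin{convention}
Schemes are noetherian and separated, and $k$-schemes are of finite type. An effective $\Q$-Cartier divisor is a positive rational multiple of an effective Cartier divisor, possibly zero. A pullback of a divisor is often denoted by the same letter. On a normal scheme, $\sO(\Delta)=\sO(\lfloor\Delta\rfloor)$ is the sheaf of rational functions $f$ with $\dv(f)+\Delta\ge0$.
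\end{convention}

\section{Suslin homology over a base with modulus}

\begin{no}\label{no:setting}
Until the end of \S\ref{sec:proof}, let $p:\sC\to S$, $D$ and $E$ be as in Theorem~\ref{thm:intro}. Let $K$ be the function field of $\sC$ and $\eta$ the generic point of $S$. Put $S^\circ=S\setminus|E|$ and $U=p^{-1}(S^\circ)\setminus|D|$.

We use coordinates $t_1,\dots,t_n$ on $\A^n$, with faces $t_i=0,1$. Let $H_n$ be the sum of the divisors $t_i=\infty$ on $(\P^1)^n$. This differs from \cite{RY16} only by an automorphism of $\P^1$.
\end{no}

\begin{defn}\label{defn:complex}
Let $\tilde C_n$ be the free abelian group on the integral closed subschemes $W\subset U\times\A^n$ which are finite and surjective over $S^\circ\times\A^n$ and satisfy
\[D\le E+H_n\]
on the normalization of the closure of $W$ in $\sC\times(\P^1)^n$. By taking generic fibers we regard $\tilde C_n$ as a group of divisors on the regular scheme $\sC_\eta\times\A^n$. Pullback of divisors along faces and projections makes $\tilde C_\bullet$ a cubical group. Its quotient by the degenerate elements is the complex $C_\bullet=C_\bullet(\sC/S,D;E)$, and $H_i^S(\sC/S,D;E)=H_i(C_\bullet)$.
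\end{defn}

That these pullbacks preserve $\tilde C_\bullet$ is part of Proposition~\ref{prop:presentation} below. If $S$ and $U$ are smooth over a field and $E=0$, we recover \cite[Def.~3.1]{RY16}.

\begin{no}\label{no:X}
The two moduli can be merged into one. Choose $m>0$ such that $mD$ and $mE$ are Cartier, and let $X$ be the normalization of the blow-up of $\sC$ along $mD\cap p^*(mE)$. On $X$ the divisor $\min(D,E)$ is $\Q$-Cartier. The divisors
\[B:=D-\min(D,E)\qquad\text{and}\qquad E-\min(D,E)\]
are effective and have disjoint supports. The preimage $X^\circ\subset X$ of $S^\circ$ equals $p^{-1}(S^\circ)$, and $B=D$ on it. We write $B=\sum_ym_y\ol{\{y\}}$, where $y$ runs through the generic points of $|B|$.

Let $W$ be a prime divisor of $X_\eta\times\A^n$ not contained in $|B|\times\A^n$, and let $\ol W$ be its closure in $X\times\A^n$. Then $W\in\tilde C_n$ if and only if the following hold.
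\begin{enumerate}
\item[(F)] $\ol W\cap(X^\circ\times\A^n)$ is finite over $S^\circ\times\A^n$.
\item[(M)] Every valuation $v$ of the function field of $W$ with a center on $S$ satisfies
\[v(B)\le\sum_{i=1}^n\max(0,-v(t_i)).\]
\end{enumerate}
Here $v$ has a center on $X$ by properness, and $v(B)$ is defined by a local equation at this center. Indeed, a normal domain is an intersection of valuation rings, so the modulus condition can be tested on valuations, and $v(B)=\max(v(D)-v(E),0)$. Surjectivity follows from (F) by counting dimensions over $\eta$.

Every point of $\ol W$ is the center of a valuation. Hence (M) implies that $\ol W$ is disjoint from $|B|\times\A^n$.
\end{no}

\section{The main theorem}

\begin{no}\label{no:Pic}
Let $Y$ be a closed subscheme of a normal scheme $T$. Put
\[\sO^\times_{T|Y}=\Ker(\sO_T^\times\to\sO_Y^\times),\qquad\Pic(T,Y)=H^1(T,\sO^\times_{T|Y}).\]
The latter group classifies line bundles with a trivialization along $Y$. Let $G(T,Y)$ be the group of rational functions which are units near $Y$ and restrict to $1$ on $Y$. Let $\Div(T,Y)$ be the group of Cartier divisors with support disjoint from $Y$. The map
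\[\dv:G(T,Y)\to\Div(T,Y)\]
has kernel $H^0(T,\sO^\times_{T|Y})$. Its cokernel $\widetilde{\Pic}(T,Y)$ is a subgroup of $\Pic(T,Y)$, and is the whole group if $Y$ has an affine open neighborhood \cite[\S2]{SV96}.
\end{no}

\begin{no}
A \emph{vertical curve} is an integral closed curve $\Gamma\subset X\times_S\Spec\Omega$, where $\Omega$ is algebraically closed and $\Spec\Omega\to S^\circ$ is a geometric point. We say that $\Gamma$ meets, or lies in, a subset of $X$ if its image does.

A closed set $Z\subset X$ is \emph{small} if it is disjoint from $|B|$ and contains no vertical curve. The second condition means that $Z\cap X^\circ$ is finite over $S^\circ$. Thus $C_0$ is free on the small prime divisors which dominate $S$.

Finite unions of small sets are small. Hence the functions $a\in K$ which are regular outside some small set form a ring $A$. For each vertical curve there is a homomorphism $A\to\Omega(\Gamma)$, $a\mapsto a|_\Gamma$. We put
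\[I=\{a\in A\mid v_y(a)\ge m_y\text{ for all generic points $y$ of }|B|\}.\]
\end{no}

\begin{defn}\label{defn:G}
An ideal of $A$ is \emph{mobile} if its restriction to each vertical curve either is zero or contains a nonconstant function. A sum of mobile ideals is mobile, so there is a largest mobile ideal $J$ contained in $I$. We define
\[G=\Ker(A^\times\to(A/J)^\times).\]
\end{defn}

For $f\in G$, the divisor of $f$ on $X_\eta$ belongs to $C_0$. The precise form of Theorem~\ref{thm:intro}(1) is as follows.

\begin{thm}\label{thm:main}
In the derived category of abelian groups we have
\[C_\bullet(\sC/S,D;E)\cong[\,G\xr{\dv}C_0\,],\]
with $G$ in homological degree $1$. The map $\dv$ is injective if $D_\eta\ne0$.
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Suppose that every vertical curve meets $|D|$, for example that $U\to S^\circ$ is affine. Then $C_0$ is free on the prime divisors of $X$ which dominate $S$ and are disjoint from $|B|$, and
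\[H_0^S(\sC/S,D;E)=C_0/\dv G(X,\lceil B\rceil),\qquad H_i^S(\sC/S,D;E)=0\quad(i\ge1).\]
\item If $E=0$, the homology of $C_\bullet$ depends only on $\lceil D\rceil$. If moreover $\lceil D\rceil$ is reduced, then $H_i^S(\sC/S,D;0)\to H_i^S(U/S)$ is bijective for all $i$. Here the target is the homology of the complex without modulus condition.
\end{enumerate}
\end{cor}

Part (1) contains \cite[Thm.~4.4]{RY16}.

\begin{ex}\label{ex:blowup}
Let $S=\A^2_k$. Let $\sC$ be the blow-up of $\P^1_S$ at the origin $o$ of $\A^1_S$, let $D$ be the section at infinity, and let $E=0$. All hypotheses of \cite[Thm.~1.1]{RY16} hold, except that $U\to S$ is not affine.

A Cartier divisor which is finite over $S$ cannot meet the exceptional plane. So the effective cycles are the monic polynomials over $\sO(S)$ which do not vanish at $o$, and $\Sigma$ is the exceptional plane. By Theorem~\ref{thm:intro}(2), the degree and the value at $o$ give $H_0^S\cong\Z\oplus k^\times$. On the other hand $\Pic(\sC,D)\cong\Z^2$.
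\end{ex}

\section{An auxiliary construction}

We call a vertical curve $\Gamma$ \emph{active} if $J|_\Gamma\neq0$. The following lemma supplies the correction term for our homotopies.

\begin{lem}\label{lem:psi}
Let $\sigma_0,\dots,\sigma_l$ be sections of a line bundle on the complement of a small set. There is a $\psi\in J^2$ such that, on every active curve $\Gamma$ with $\sigma_0|_\Gamma\ne0$, the section $\psi\sigma_0$ is not an $\Omega$-linear combination of $\sigma_0,\dots,\sigma_l$.
\end{lem}

\begin{proof}
If some $a\in A$ is nonconstant on $\Gamma$, then $\Gamma$ is an irreducible component of its geometric fiber. Indeed, on the normalization of a component of dimension at least two, $a$ is regular outside a finite set, and hence constant. We first prove the following claim.

\smallskip
$(*)$ \emph{There is an $N\ge2$ such that, whenever $\phi\in A$ is nonconstant on $\Gamma$ and $\sigma_0|_\Gamma\ne0$, the section $(\phi^N+\phi^{N+1})\sigma_0$ is not in the span of the $\sigma_i$ on $\Gamma$.}
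\smallskip

Let $V\subset X^\circ$ be the complement of the given small set. Consider the morphism
\[\Big\{\sum_i c_i\sigma_i=0\Big\}\subset V\times\A^{l+1}\longrightarrow S^\circ\times\A^{l+1},\]
where the $c_i$ are the coordinates of $\A^{l+1}$. Its quasi-finite locus is open and of finite type over the target. Hence the number of isolated points in its geometric fibers is bounded by some $N\ge2$.

Suppose that $(\phi^N+\phi^{N+1})\sigma_0=\sum c_i\sigma_i$ on $\Gamma$, with $c_i\in\Omega$. Let $\Gamma'\subset\Gamma$ be a dense open set which lies over $V$, meets no other component of the fiber, and on which $\phi$ is regular. Then $\phi(\Gamma')$ omits only finitely many elements of $\Omega$. The polynomial $u^N+u^{N+1}$ has nonzero derivative in every characteristic. So for general $\lambda\in\Omega$ the nonzero section
\[\sum_ic_i\sigma_i-\lambda\sigma_0=(\phi^N+\phi^{N+1}-\lambda)\sigma_0\]
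has at least $N+1$ zeros on $\Gamma'$. These are isolated points of one geometric fiber, a contradiction. This proves $(*)$.

For $\phi\in J$, let $V_\phi\subset X^\circ$ be the open set where $\phi$ is regular and the morphism to $\A^1_S$ which it defines is quasi-finite. The generic point of an active curve $\Gamma$ maps to $V_\phi$ if and only if $\phi|_\Gamma$ is nonconstant. Since $X$ is noetherian, finitely many $V_{\phi_1},\dots,V_{\phi_j}$ have the same union as all the $V_\phi$. As $J$ is mobile, on each active curve one of $\phi_1,\dots,\phi_j$ is nonconstant.

Take $N$ from $(*)$ for the sections $1,\phi_1$. Then $\phi_1+\phi_2^N+\phi_2^{N+1}$ is nonconstant on every curve on which $\phi_1$ or $\phi_2$ is. Repeating this, we find one $\phi\in J$ which is nonconstant on all active curves. Finally put $\psi=\phi^N+\phi^{N+1}$, with $N$ from $(*)$ for $\sigma_0,\dots,\sigma_l$.
\end{proof}

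\begin{defn}
For $\nu=(\nu_1,\dots,\nu_n)$ put $\|\nu\|=\max_i\nu_i$. For $n\ge0$, let $Q_n$ be the set of polynomials $F=\sum a_\nu t^\nu\in A[t_1,\dots,t_n]$ such that:
\begin{enumerate}
\item[(Q1)] all coefficients of $F-1$ lie in $J$;
\item[(Q2)] $v_y(a_\nu)\ge\|\nu\|\,m_y$ for all $\nu\neq0$ and all generic points $y$ of $|B|$;
\item[(Q3)] $\sum_\nu\tau^\nu\,a_\nu|_\Gamma\ne0$ for every vertical curve $\Gamma$ and every $\tau\in\Omega^n$.
\end{enumerate}
\end{defn}

\begin{no}\label{no:Q}
We have $Q_0=G$. Indeed, clearly $G\subset Q_0$. If $f\in Q_0$ is regular outside the small set $Z$, then the union of $Z$ with the zero set of $f$ is small by (Q1) and (Q3). So $f\in A^\times$.

Since $\|\nu+\nu'\|\le\|\nu\|+\|\nu'\|$, the set $Q_n$ is a multiplicative monoid. Let $Q_n^\gp\subset K(t_1,\dots,t_n)^\times$ be the group which it generates. The three conditions are preserved by adjoining or permuting variables, and by the substitutions $t_i\mapsto0$, $t_i\mapsto1$, $t_i\mapsto1-t_i$ and $t_i\mapsto t_it'$, with $t'$ a new variable. For (Q2), note that none of these increases $\|\nu\|$. Thus $Q_\bullet^\gp$ is an extended cubical group in the sense of \cite[1.5]{Le09}.
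\end{no}

\begin{prop}\label{prop:acyclic}
The quotient of $Q_\bullet^\gp$ by its degenerate elements is an acyclic complex.
\end{prop}

\begin{proof}
By \cite[Lem.~1.6]{Le09}, its homology is that of the normalized complex. This consists of the elements all of whose faces are trivial, except possibly the face on which the first coordinate is $0$; restriction to that face is the differential.

A cycle of degree $n\ge0$ is therefore a quotient $g/f$, where $f,g\in Q_n$ agree on all faces. Apply Lemma~\ref{lem:psi} to $\sigma_0=1$ and the coefficients of $f$ and $g$. With the resulting $\psi$ put
\[F(t_0,\dots,t_n)=g+t_0(f-g)+\psi\prod_{i=0}^nt_i(1-t_i).\]
We claim that $F\in Q_{n+1}$. Condition (Q1) is clear. The coefficient of $t_0t^\nu$ in $t_0(f-g)$ has valuation at least $\max(1,\|\nu\|)m_y$, since it lies in $J\subset I$ and $f,g$ satisfy (Q2). The last term has degree $2$ in each variable, and $\psi\in I^2$. This gives (Q2).

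For (Q3), fix $\Gamma$ and $\tau=(\tau_0,\dots,\tau_n)$. If $\Gamma$ is not active, then $F(\tau)|_\Gamma=1$. If some $\tau_i$ is $0$ or $1$, then $F(\tau)|_\Gamma$ is a value of $f$ or of $g$, and so is nonzero. In the remaining case it is nonzero by the choice of $\psi$.

Now $F/f$ restricts to $g/f$ on $t_0=0$ and to $1$ on every other face. Hence $g/f$ is a boundary.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{lem:equation}
Let $W\in\tilde C_n$ be a prime cycle which dominates $X$. Then its fiber over $K$ is defined by a polynomial $F\in Q_n$ with $F(0)=1$.
\end{lem}

\begin{proof}
The set $Z=\{x\in X\mid(x,0)\in\ol W\}$ is small by \ref{no:X}. In particular $Z\neq X$. So we can normalize an irreducible equation $F=\sum a_\nu t^\nu\in K[t_1,\dots,t_n]$ of $W$ by $a_0=1$.

Suppose that some $a_\nu$ has a pole at a point $x$ of codimension one, with uniformizer $\pi$. Then $\pi^lF$ is primitive over $\sO_{X,x}$ for some $l>0$. It defines $\ol W$ over this ring and vanishes at $(x,0)$, so $x\in Z$. By normality all $a_\nu$ are regular outside $Z$, and thus lie in $A$. Since $a_0=1$, every component of $\{F=0\}\subset(X\setminus Z)\times\A^n$ dominates $X$. Hence this set coincides with $\ol W$ over $X\setminus Z$, and (F) implies (Q3).

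Fix a generic point $y$ of $|B|$ and an index $i$. Extend $v_y$ to the Gauss valuation of $K(t_j:j\ne i)$, and then to a valuation $v$ of an algebraic closure. There
\[F=F|_{t_i=0}\cdot\prod_\tau(1-t_i/\tau),\qquad v(F|_{t_i=0})\ge0.\]
Each root $\tau$ defines an embedding of the function field of $W$. Since $v(t_j)=0$ for $j\neq i$, condition (M) gives $v(1/\tau)\ge m_y$. Therefore $v_y(a_\nu)\ge\nu_im_y$, which proves (Q2).

In particular, the ideal generated by the $a_\nu$ with $\nu\ne0$ lies in $I$. Suppose that these $a_\nu$ are all constant on a vertical curve $\Gamma$. Then $F|_\Gamma\in\Omega[t_1,\dots,t_n]$ has no zero by (Q3), so it equals $1$. Thus the ideal is mobile, and (Q1) follows.
\end{proof}

\begin{prop}\label{prop:presentation}
For every $n\ge0$ there is an exact sequence
\begin{equation}\label{eq:presentation}
0\to G\to C_0\oplus Q_n^\gp\to\tilde C_n\to0,
\end{equation}
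with maps $f\mapsto(-\dv f,f)$ and $(Z,F)\mapsto Z\times\A^n+\dv F$. Here divisors are taken over $\eta$. The groups $\tilde C_n$ are stable under pullback along faces and projections, and the sequences are compatible with these pullbacks.
\end{prop}

\begin{proof}
Let $F=\sum a_\nu t^\nu\in Q_n$. We first show that every component $W$ of $\dv F$ lies in $\tilde C_n$. As $a_0\in Q_0=G$, there is a small set $Z$ outside which the $a_\nu$ are regular and $a_0$ is a unit. If $W$ does not dominate $X$, then $W=z\times\A^n$ with $z\in Z$, and we are done.

Otherwise $\ol W\subset(Z\times\A^n)\cup\{F=0\}$, so (Q3) gives (F). Suppose that a valuation $v$ violates (M). Its center then lies in $|B|$, so $v(a_0)=0$. By (Q2) and the normality of $X$ we have $v(a_\nu)\ge\|\nu\|v(B)$. For $\nu\ne0$ we obtain
\[v(a_\nu t^\nu)\ge\|\nu\|\Big(v(B)-\sum_i\max(0,-v(t_i))\Big)>0.\]
This contradicts $F|_W=0$. So the second map is well defined.

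A prime cycle which does not dominate $X$ comes from $C_0$. One which dominates $X$ differs from the divisor of the polynomial in Lemma~\ref{lem:equation} by cycles of the first kind. This proves surjectivity.

If $(Z,F/F')$ is in the kernel, with $F,F'\in Q_n$, then $F/F'$ is a unit of $K[t_1,\dots,t_n]$. So $F/F'=F(0)/F'(0)\in G$, and the sequence is exact. Pullback of divisors corresponds to substitution in $F$. The last assertion therefore follows from surjectivity and \ref{no:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The degenerate elements form a functorial direct summand of a cubical group. Hence \eqref{eq:presentation} remains exact after dividing by them. The constant cubical groups $G$ and $C_0$ become complexes concentrated in degree $0$. By Proposition~\ref{prop:acyclic}, $C_\bullet$ is quasi-isomorphic to the cone of $G\to C_0$.

If $f\in G$ has divisor zero on $X_\eta$, then it lies in the field $H^0(X_\eta,\sO)$. If $D_\eta\ne0$, then $f-1$ has a zero on $X_\eta$, so $f=1$.
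\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Every closed set disjoint from $|B|$ is small, so $A$ consists of the functions which are regular along $|B|$. An element of $I$ which is constant on a vertical curve is zero on it. Hence $J=I$ and $G=G(X,\lceil B\rceil)$. The hypothesis also forces $D_\eta\neq0$.

(2) The groups $G$ and $C_0$ depend only on $\lceil D\rceil$. Assume that $\lceil D\rceil$ is reduced, and let $0<\e\le1$ be rational. The sequence \eqref{eq:presentation} for $D$ maps to the one for $\e D$, by the identity on $G$ and $C_0$. So the inclusion $C_\bullet(\sC/S,D;0)\subset C_\bullet(\sC/S,\e D;0)$ is a quasi-isomorphism. A cycle in $U\times\A^n$ which is finite over $S\times\A^n$ is closed in $\sC\times\A^n$. On its closure in $\sC\times(\P^1)^n$ we therefore have $|D|\subset|H_n|$, so it has modulus $\e D$ for small $\e$. Now take the union over $\e$.
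\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}(2)]
Here $X=\sC$ and $B=D$. A small prime divisor dominates $S$ by the dimension formula. It is Cartier because $U$ is regular. Thus $C_0$ is the group of all divisors with small support.

We use a standard argument, cf.\ \cite[\S6.7]{BLR}. Let $Z\in C_0$ be effective, and let $\sM$ be a coherent sheaf which is invertible near $Z$. Since $Z$ is affine, the maps $H^1(X,\sM((n-1)Z))\to H^1(X,\sM(nZ))$ are surjective. These are finite $\sO(S)$-modules, so the maps are bijective for large $n$. Then $H^0(X,\sM(nZ))\to H^0(Z,\sM(nZ)|_Z)$ is onto. Consequently
\begin{equation}\label{eq:gen}
\sM(nZ)\text{ is generated along $Z$ by global sections, for }n\gg0.
\end{equation}

In particular $\sO(nZ)$ is globally generated. Let $\Sigma_Z$ be the closed set where the resulting morphism to a projective space over $S$ is not quasi-finite. It is the union of the images of the contracted vertical curves, and these are the curves which do not meet $Z$. Choose $Z$ with $\Sigma_Z$ minimal. For any effective $Z'\in C_0$ we get $\Sigma_Z=\Sigma_{Z+Z'}$, which is disjoint from $Z'$. Hence $\Sigma=\Sigma_Z$. It is closed, and every vertical curve lies in $\Sigma$ or meets $Z$.

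The polar divisor of any $a\in A$ belongs to $C_0$. So $a$ is regular near $Y$, and constant on each vertical curve in $\Sigma$. It follows that $J$ is contained in $I_Y=\{a\in A\mid a|_Y=0\}$. By \eqref{eq:gen} for the ideal sheaf $\sI_Y$, on each curve meeting $Z$ some element of $I_Y$ has a pole. Thus $I_Y$ is mobile, and $J=I_Y$. The active curves are those meeting $Z$, and
\[G=\{f\in G(X,Y)\mid\dv f\in C_0\}.\]
By Theorem~\ref{thm:main}, it remains to show that $C_0\to\widetilde{\Pic}(X,Y)$ is surjective.

Let $T$ be a prime divisor disjoint from $Y$. Choose sections $\sigma_1,\dots,\sigma_l$ of $\sI_Y(T+nZ)$ which generate it along $Z$, and regard them as sections of $\sO(T)$ on $X\setminus Z$. On each active curve one of them is nonzero. Let $f_0$ be the section $1$ of $\sO(T)$, and put
\[f_i=f_{i-1}+\psi_i\sigma_i,\]
where $\psi_i$ is given by Lemma~\ref{lem:psi} for the sections $\sigma_i,f_{i-1}$, in this order. Then $f_i$ is nonzero on every active curve on which $\sigma_i$ or $f_{i-1}$ is nonzero. Hence $f_l$ is nonzero on all active curves. As a rational function, $f_l$ lies in $G(X,Y)$, so it is also nonzero on the curves in $\Sigma$. Outside a small set, $T+\dv f_l$ is the zero divisor of the section $f_l$. It therefore has small support and lies in $C_0$.
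\end{proof}

\section{Cohomology of modifications}\label{sec:coh}

\begin{no}\label{no:mod}
Let $k$ be a field, $Y$ a normal $k$-scheme and $V\subset Y$ a dense open subset. A \emph{modification} of $(Y,V)$ is a proper morphism $Y'\to Y$ which is an isomorphism over $V$, with $Y'$ normal and $V$ dense in $Y'$. A \emph{boundary divisor} is a $\Q$-Cartier divisor on some modification, supported outside $V$. We identify it with its pullbacks. An example is the polar divisor $(t)_\infty$ of a function $t\in\sO(V)$, which is defined as soon as $t$ extends to a morphism $Y'\to\P^1$. For a boundary divisor $\Delta$ put
\[H^j(Y,V,\Delta)=\varinjlim_{Y'}H^j(Y',\sO_{Y'}(\Delta)).\]

Suppose that $g:V_1\to V_2$ extends to a morphism from some modification of $Y_1$ to $Y_2$, and that $g^*\Delta_2\le\Delta_1$. By taking closures of graphs, we can then extend $g$ with values in any given modification of $Y_2$. This gives a functorial map
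\[g^*:H^j(Y_2,V_2,\Delta_2)\to H^j(Y_1,V_1,\Delta_1).\]
Indeed, if locally $m\Delta=\dv(b)$, a function $f$ on $V$ is a section of $\sO(\Delta)$ if and only if $f^mb$ is regular. This condition is preserved by pullback.

We shall use the flattening theorem \cite[I, Thm.~5.2.2]{RG}: a $Y$-scheme of finite type which is flat over $V$ has flat strict transform over some modification of $(Y,V)$, and then over all finer ones.
\end{no}

\begin{lem}\label{lem:etale}
Let $Y_1\to Y$ be \'etale and let $V_1$ be the preimage of $V$. Then the schemes $Y_1\times_YY'$ are cofinal among the modifications of $(Y_1,V_1)$.
\end{lem}

\begin{proof}
Flatten a given modification of $Y_1$ over $Y$. The strict transform is flat and generically quasi-finite over $Y'$, hence quasi-finite. It is therefore finite and birational over the normal scheme $Y_1\times_YY'$, and so equal to it.
\end{proof}

Consequently the groups $H^j(Y,V,\Delta)$ have Mayer--Vietoris sequences for open covers of $Y$. If $Y$ is a scheme over a ring $R$, they commute with \'etale base change in $R$. For the rest of this section we fix a rational number $r$ with $0\le r<1$.

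\begin{lem}\label{lem:dvr}
Let $O$ be an excellent discrete valuation ring with uniformizer $\pi$, let $m\ge0$ be an integer, and let $\delta\in\Q$. Denote by $s$ the coordinate of $\P^1_O$. Let $P$ be a normal proper model of the generic fiber which dominates the blow-up of $\P^1_O$ along $s=\pi^m=0$. Put
\[\Lambda=\delta\dv(\pi)+r\max\big(m\dv(\pi)-[s=0],\,0\big).\]
Then $H^1(P,\sO(\Lambda))=0$.
\end{lem}

\begin{proof}
If $g$ is the blow-up of a closed point on a regular surface, with exceptional curve $L$, then $Rg_*\sO(\e L)=\sO$ for $\e\in\{0,1\}$. So replacing an integral divisor $\Theta$ by $g^*\Theta+\e L$ does not change its cohomology.

Let $P_0$ be the projective line over $O$ with coordinate $s/\pi^m$, and $L_0$ its special fiber. For $1\le j\le m$, let $P_j$ be the blow-up of $P_{j-1}$ at the point where $L_{j-1}$ meets the section $s=\infty$. Let $L_j$ be the exceptional curve. Along $L_j$ the orders of $\pi$ and $s$ are $1$ and $m-j$. The divisor
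\[\Theta_j=\sum_{i\le j}\lfloor\delta+ri\rfloor L_i\]
on $P_j$ is the pullback of $\Theta_{j-1}$ plus $0$ or $L_j$. Since $\Theta_0$ is principal, we get $H^1(P_m,\sO(\Theta_m))=0$. Both $s$ and $s/\pi^m$ define morphisms $P_m\to\P^1$. Hence $\Lambda$ is defined on $P_m$, and there $\lfloor\Lambda\rfloor=\Theta_m$.

By blowing up further closed points we reach a model $P'$ which dominates $P$. At each stage the reduced special fiber has normal crossings, so $\lfloor g^*\Lambda\rfloor=g^*\lfloor\Lambda\rfloor+\e L$ with $\e\in\{0,1\}$. Thus $H^1(P',\sO(\Lambda))=0$. The direct image of $\sO_{P'}(\Lambda)$ is $\sO_P(\Lambda)$, so $H^1(P,\sO(\Lambda))$ injects into this group.
\end{proof}

The next proof reduces to this case by a depth argument. For a related vanishing theorem for first direct images, see \cite{IY}.

\begin{lem}\label{lem:kunneth}
Let $\Delta$ be a boundary divisor of $(Y,V)$, let $t\in\sO(V)$, and let $s$ be the coordinate of $\A^1$. Pullback and multiplication by $s^i$ induce an isomorphism
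\[H^j(Y,V,\Delta)\oplus\bigoplus_{i\ge1}H^j(Y,V,\Delta+r(t)_\infty)\,s^i
\xr{\simeq}H^j(Y\times\A^1,V\times\A^1,\Delta+r(st)_\infty).\]
\end{lem}

\begin{proof}
We may assume that $Y$ is integral and that $\Delta$ and $(t)_\infty$ are defined on $Y$. The map exists because $(t)_\infty\le(st)_\infty+\dv(s)$. The boundary divisor
\[\Lambda=\Delta+r\max\big((t)_\infty-[s=0],\,0\big)\]
of $(Y\times\P^1,V\times\P^1)$ is defined on the normalized blow-up along $(t)_\infty\times0$. It restricts to $\Delta+r(st)_\infty$ over $Y\times\A^1$.

Consider modifications $P$ of $(Y\times\P^1,V\times\P^1)$ dominating this blow-up, and $Y'$ of $(Y,V)$, with the following two properties. The projection extends to a morphism $q:P\to Y'$ with $1$-dimensional fibers, and the section $s=0$ extends to a section $\sigma$ of $q$. Such pairs $(P,Y')$ are cofinal among all pairs. Indeed, given a modification of $Y\times\P^1$, choose $Y'$ which flattens it and dominates the closure of $V\times0$ in it, and normalize the strict transform.

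Put $\sF=\sO_P(\Lambda)$, and let $q^\circ$ be the restriction of $q$ to the preimage of $Y\times\A^1$. By Lemma~\ref{lem:etale} it suffices to prove
\begin{equation}\label{eq:direct}
q^\circ_*\sF=\sO(\Delta)\oplus\bigoplus_{i\ge1}\sO(\Delta+r(t)_\infty)s^i,\qquad R^jq^\circ_*\sF=0\quad(j>0).
\end{equation}
A section of $q^\circ_*\sF$ is a polynomial $\sum c_is^i$ with coefficients regular over $V$. The Gauss extensions of the valuations of the prime divisors of $Y'$ show that $c_i\in\sO(\Delta+r(t)_\infty)$. Since $\sigma^*\Lambda=\Delta$, we have $c_0\in\sO(\Delta)$. This proves the first formula.

It follows that $q_*\sF=\sO(\Delta)$, and that $\sigma^*$ is a retraction of $\sO(\Delta)\to Rq_*\sF$. As the fibers have dimension one,
\[Rq_*\sF\cong\sO(\Delta)\oplus\sN[-1],\qquad\sN=R^1q_*\sF.\]
Suppose that $\sN\ne0$, and localize $Y'$ at a generic point $y$ of its support. By Lemma~\ref{lem:dvr}, $y$ has codimension at least two. Then $q^{-1}(y)$ has codimension at least two in $P$. Since $\sF$ is reflexive, $H^1_{q^{-1}(y)}(P,\sF)=0$. But this group equals $H^1_y(Rq_*\sF)$, which has the direct summand $H^0_y(\sN)=\sN_y\ne0$. This contradiction shows that $\sN=0$.

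Let $H$ be the pullback to $P$ of the divisor $s=\infty$. For $n\ge0$ the sheaf $\sF(nH)$ is a quotient of a sum of copies of $\sF$. The functor $R^1q_*$ is right exact on coherent sheaves, so $R^1q_*\sF(nH)=0$. The direct limit over $n$ gives the second formula in \eqref{eq:direct}.
\end{proof}

\begin{prop}\label{prop:cube}
Suppose that $V$ is smooth and is the complement of an effective Cartier divisor on $Y$. Let $\Delta$ be a boundary divisor, and let $t$ be the coordinate of $\A^1$. Then for all $j$,
\[H^j(Y,V,\Delta)\xr{\simeq}H^j(Y\times\P^1,V\times\A^1,\Delta+r(t)_\infty).\]
\end{prop}

\begin{proof}
By Mayer--Vietoris we may assume that $Y=\Spec R$ and $V=\Spec R[1/e]$. Put $Y_1=Y\times\P^1$ and $V_1=V\times\A^1$, and let $M$ be the $R$-module on the right. Restriction to $t=0$ is a left inverse of our map. So we must show that any $\xi\in M$ with $\xi|_{t=0}=0$ is zero. For $j=0$ this holds because a polynomial in $t$ of degree at most $r$ is constant. Let $j>0$.

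We first show that $M[1/e]=0$. For $T$ smooth and affine put
\[N(T)=H^j(T\times\P^1,T\times\A^1,r(t)_\infty).\]
We have $N(\Spec k)=H^j(\P^1,\sO)=0$. Lemma~\ref{lem:kunneth}, applied with the zero function, gives $N(T\times\A^1)=N(T)[s]$. Hence $N(\A^n)=0$. Since $N$ commutes with \'etale base change, and $V$ is locally \'etale over an affine space, we obtain $M[1/e]=N(V)=0$.

Next let $\mu:V_1\times\A^1\to V_1$ be the $V$-morphism with $\mu^*t=st$. As $Y_1$ is proper over $Y$, it extends to a modification of $Y_1\times\A^1$. By Lemma~\ref{lem:kunneth} we have a finite expansion
\[\mu^*\xi=\xi_0+\sum_{i\ge1}\xi_is^i,\qquad\xi_0\in H^j(Y_1,V_1,\Delta),\quad\xi_i\in M.\]
Restriction to $s=0$ gives $\xi_0=0$, since there $\mu$ factors through the section $t=0$.

Choose an integer $l>0$ with $rl\in\Z$, so large that $e^{(1-r)l}\xi_i=0$ for all $i\ge1$. Put $a=e^l$, and let $\mu_a$ be the automorphism $t\mapsto at$ of $V_1$. Restriction to $s=a$ gives
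\[\mu_a^*\xi=\sum_{i\ge1}a^i\xi_i\quad\text{in }H^j(Y_1,V_1,\Delta+r(at)_\infty).\]
Here $a^i$ acts as a map $\sO(\Delta+r(t)_\infty)\to\sO(\Delta+r(at)_\infty)$. Since $(t)_\infty\le(at)_\infty+\dv(a)$, multiplication by $e^{rl}$ already maps the first sheaf to the second. Hence
\[a^i\xi_i=e^{rl}\big(e^{(i-r)l}\xi_i\big)=0,\]
and $\mu_a^*\xi=0$. Both $\mu_a$ and its inverse extend to modifications of $Y_1$, and $\mu_a^*(t)_\infty=(at)_\infty$. So $\mu_a^*$ is bijective, and $\xi=0$.
\end{proof}

\section{The motive of a curve with modulus}

\begin{no}\label{no:MDM}
From now on $k$, $C$ and $D$ are as in Theorem~\ref{thm:motive}. A modulus pair $\sS=(S,E)$ is a $k$-scheme with an effective Cartier divisor such that $S^\circ=S\setminus|E|$ is smooth. Let $\MCor$ be the category of modulus pairs and modulus correspondences \cite{KMSY1}, and let $\cube=(\P^1,\infty)$. Normalizations and modifications of $(S,S^\circ)$ are isomorphisms in $\MCor$, so we take $S$ normal.

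Let $\MPST$ be the category of additive presheaves on $\MCor$. Such a presheaf $F$ belongs to $\MNST$ if each restriction $F_\sS$ to the small Nisnevich site of $S$ is a sheaf. We use the following facts.
\begin{enumerate}
\item[(a)] Sheafification $\ul a:\MPST\to\MNST$ is exact, and $\ul aF(\sS)$ is the direct limit of the groups $(F_{(S',E)})_\Nis(S')$ over all modifications $S'$. For $F\in\MNST$,
\[H^i(\sS,F):=\Ext^i(\Ztr(\sS),F)\cong\varinjlim_{S'}H^i_\Nis(S',F_{(S',E)}).\]
See \cite[Thm.~2]{KMSY1}.
\item[(b)] For a presheaf with transfers $F$ put $\ul\omega^*F(\sS)=F(S^\circ)$. The functor $\ul\omega^*$ commutes with sheafification. On sheaves it is exact and has an exact left adjoint \cite[Props.~6.1.2, 6.2.1]{KMSY2}. Hence $H^i(\sS,\ul\omega^*F)=H^i_\Nis(S^\circ,F)$ for a Nisnevich sheaf with transfers $F$.
\item[(c)] The category $\MDM$ is the quotient of $D(\MNST)$ by the localizing subcategory generated by the cones of the maps $\Ztr(\sS\otimes\cube)\to\Ztr(\sS)$. The image of $\Ztr(\sS)$ is $M(\sS)$. The functor $D(\MPST)\to\MDM$ is monoidal and preserves sums. See \cite[\S\S3, 4]{KMSY3}.
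\end{enumerate}
\end{no}

\begin{no}
For smooth $T$ put $\Pic_{C,D}(T)=\Pic(T\times C,T\times D)$. This is a Nisnevich sheaf, because line bundles trivialized along $T\times D$ have no nontrivial automorphisms. There is a boundary map $\sO(T\times D)^\times\to\Pic_{C,D}(T)$ with kernel $\sO(T\times C)^\times$.

Choose a uniformizer $z_x$ at each $x\in|D|$. Since $k$ is perfect, we have $\sO(D)=\prod_xk(x)[z_x]/(z_x^{n_x})$, and $\sO(D_\red)$ is a subalgebra.
\end{no}

\begin{defn}\label{defn:P}
Let $\sU(S,E)\subset\sO(S^\circ\times D)^\times$ be the group of units
\[\Big(1+\sum_{0<i<n_x}a_{x,i}z_x^i\Big)_x,\qquad a_{x,i}\in H^0\big(S,\sO(\tfrac{i}{n_x}E)\big)\otimes_kk(x).\]
Let $\sP$ be the subsheaf of $(S,E)\mapsto\Pic_{C,D}(S^\circ)$ generated by the images of
\[\Pic(S\times C,S\times D),\qquad\sO(S^\circ\times D_\red)^\times,\qquad\sU(S,E).\]
That is, a section belongs to $\sP$ if it is a sum of classes of these three kinds, Nisnevich locally on some modification.
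\end{defn}

\begin{no}\label{no:h}
The group $\MCor(\sS\otimes\cube^{\otimes n},(C,D))$ is the group $\tilde C_n$ for the curve $S\times C\to S$ with moduli $S\times D$ and $E$. (If $S\times C$ is not connected, we argue on each component.) As $\sS$ varies we obtain a complex $C_\bullet(C,D)$ in $\MPST$. By Corollary~\ref{cor:main}(1) it is a resolution of the presheaf
\[h(\sS)=\MCor(\sS,(C,D))/\dv G(X,B),\]
with $X$ and $B$ as in \ref{no:X}.

Forgetting the modulus gives a map $\rho:h\to\ul\omega^*h'$, where $h'$ is the zeroth Suslin homology presheaf of $C\setminus|D|$. By \cite[Thm.~3.1]{SV96}, or by Corollary~\ref{cor:main}, we have $h'(T)=\Pic_{C,D_\red}(T)$ for affine $T$. Thus $h'_\Nis=\Pic_{C,D_\red}$.
\end{no}

\begin{prop}\label{prop:P}
The cycle class induces an isomorphism $\ul ah\cong\sP$, and there is an exact sequence in $\MNST$
\begin{equation}\label{eq:P}
0\to\sU\to\sP\to\ul\omega^*\Pic_{C,D_\red}\to0.
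\end{equation}
\end{prop}

\begin{proof}
Let $S=\Spec R$ be connected and $E=\dv(e)$. Choose an affine neighborhood $C_1$ of $|D|$ on which $D=\dv(d)$. Then $B$ is the subscheme $d/e=0$ of an affine open subset of $X$, namely the normalization of $\Spec(R\otimes\sO(C_1))[d/e]$.

\emph{Step 1: the ring $\sO(B)$.} Fix $x\in|D|$, and write $z=z_x$ and $n=n_x$. Put
\[T=\bigoplus_{i\ge0}R_iz^i,\qquad R_i=H^0\big(S,\sO(\tfrac inE)\big).\]
For each generic point $\xi$ of $|E|$ consider the valuation
\[w_\xi\Big(\sum a_iz^i\Big)=\min_i\big(v_\xi(a_i)+\tfrac inv_\xi(e)\big).\]
The ring $T$ is the subring of $R[1/e][z]$ on which all $w_\xi$ are nonnegative, so it is normal. It is the normalization of $R[z,z^n/e]$, since $(az^i)^n=a^ne^i(z^n/e)^i$ and $a^ne^i\in R$ for $a\in R_i$.

Let $C_x$ be a neighborhood of $x$ on which $z:C_x\to\A^1$ is \'etale and $D=\dv(z^n)=nx$. Then $X_x=C_x\times_{\A^1}\Spec T$ is an open neighborhood in $X$ of the part $B_x$ of $B$ over $x$. Since $R_{i+n}=e^{-1}R_i$, we get
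\[\sO(B_x)=k(x)\otimes_k\bigoplus_{0\le i<n}R_iz^i.\]
Hence $B_\red=S\times D_\red$, and $\sU(\sS)$ is the kernel of $\sO(B)^\times\to\sO(B_\red)^\times$. As $B$ has an affine neighborhood,
\begin{equation}\label{eq:U}
G(X,B_\red)/G(X,B)\cong\sU(\sS).
\end{equation}

\emph{Step 2: the kernel of $\rho$.} Let $Z\in\MCor(\sS,(C,D))$ have trivial image under $\rho$. Then $Z=\dv(f)$ on $S^\circ\times C$ for a unique $f\in G(S^\circ\times C,S^\circ\times D_\red)$. We claim that $f$ is a unit along $B$.

To see this we may extend $k$, and so assume that $k(x)=k$ for all $x\in|D|$. The closure of $Z$ is disjoint from $B$. So it suffices to show that $f$ has order zero along the components of $\{e=0\}\subset X_x$. This subscheme is $\Spec T/eT$, because $z^n\in eT$. The radical of $eT$ consists of the elements on which all $w_\xi$ are positive. Thus each component is the center of some $w_\xi$.

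Localize $R$ at $\xi$. Then $\{e=0\}$ is irreducible and contains the closed point $y$ of $(B_x)_\red=\Spec R$. If $f$ had nonzero order along it, then $f$ or $1/f$ would lie in the maximal ideal of $\sO_{X,y}$. This is impossible, since $f=1$ at the generic point of $(B_x)_\red$. The claim follows, and hence $f\in G(X,B_\red)$.

Conversely, the divisor of any element of $G(X,B_\red)$ lies in the kernel. By \eqref{eq:U}, the map $Z\mapsto f|_{S^\circ\times D}$ identifies $\Ker\rho(\sS)$ with $\sU(\sS)$.

\emph{Step 3: lifting units.} Let $u,u'\in R\otimes\sO(D_\red)$ satisfy $uu'=e^N$. Such elements $u$ generate $\sO(S^\circ\times D_\red)^\times$. The \'etale $k$-algebra $\sO(D_\red)$ lifts uniquely to a subalgebra of $\sO(C_1)/(d^{N+1})$. Choose $f_u,f_{u'}\in R\otimes\sO(C_1)$ congruent to $u,u'$ modulo $d^{N+1}$. Then
\[f_uf_{u'}=e^N+d^{N+1}b=e^N\big(1+(d/e)^{N+1}eb\big)\]
for some $b\in R\otimes\sO(C_1)$. So near $B$ the function $f_u$ is a unit outside $e=0$. Its divisor $Z_u$ on $S^\circ\times C$ therefore lies in $\MCor(\sS,(C,D))$. The class of $Z_u$ is the boundary of $u$, up to sign.

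\emph{Step 4: $\rho$ is locally surjective.} Let $Z$ be an effective finite correspondence from $S^\circ$ to $C\setminus|D|$. It is a relative Cartier divisor, so it defines a morphism from $S^\circ$ to a symmetric power of $C$. After a modification of $S$ this morphism extends, and $Z$ extends to a relative effective Cartier divisor on $S\times C$.

Zariski locally on $S$, this divisor has an equation $g$ near $S\times D$, because $S\times D$ is finite over $S$. It is then equal to $Z'+\dv(g)$ with $Z'\in\Div(S\times C,S\times D)$, and $Z'$ defines an element of $\MCor(\sS,(C,D))$. The function $u=g|_{S\times D_\red}$ is invertible over $S^\circ$, and $g/f_u\in G(S^\circ\times C,S^\circ\times D_\red)$. Hence the class of $Z$ is $\rho(Z'+Z_u)$.

By \ref{no:MDM}(a), (b), Steps 2 and 4 give \eqref{eq:P} with $\ul ah$ in place of $\sP$. The boundary map is injective on $\sU$, so the cycle class embeds $\ul ah(\sS)$ in $\Pic_{C,D}(S^\circ)$. The same steps show that $\ul ah$ is locally generated by $\Div(S\times C,S\times D)$, the cycles $Z_u$, and $\sU$. For affine $S$ the first of these groups surjects onto $\Pic(S\times C,S\times D)$. Therefore the image is $\sP$.
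\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motive}]
We first show that $C_n=C_n(C,D)$ is zero in $\MDM$ for $n\ge1$. The argument is the usual one, cf.\ \cite[Lem.~9.15]{MVW}. Identify $C_n$ with the presheaf of cycles whose restrictions to all faces $t_i=0$ vanish. Multiplication is a morphism $\cube\otimes\cube\to\cube$ \cite[Lem.~5.1.1]{KMSY3}. So the substitution $t_1\mapsto t_0t_1$ gives, by adjunction, a map
\[C_n\otimes^L\Ztr(\cube)\to C_n\otimes\Ztr(\cube)\to C_n.\]
Its composites with the sections $t_0=0$ and $t_0=1$ are zero and the identity. These two sections agree in $\MDM$, so $C_n$ is zero there. By \ref{no:h} and Proposition~\ref{prop:P} we obtain
\[M(C,D)\cong C_\bullet(C,D)\cong h\cong\sP\quad\text{in }\MDM.\]

Next we show that $H^i(\sS,\sP)\to H^i(\sS\otimes\cube,\sP)$ is bijective for all $\sS$ and $i$. It suffices to treat the outer terms of \eqref{eq:P}. Over a perfect field, the sheaf associated with a homotopy invariant presheaf with transfers has homotopy invariant Nisnevich cohomology \cite[Thm.~13.8]{MVW}. Together with \ref{no:MDM}(b), this settles $\ul\omega^*\Pic_{C,D_\red}$.

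For $\sU$ we use the direct limit in \ref{no:MDM}(a), which does not involve transfers. The powers of the $z_x$ define a finite filtration of $\sU$, compatible with pullback. Its graded pieces are finite sums of the sheaves $(S,E)\mapsto H^0(S,\sO(rE))$ with $r=i/n_x\in(0,1)$. On each $S$ these are coherent, so their Nisnevich and Zariski cohomology agree. Proposition~\ref{prop:cube}, with $\Delta=rE$, gives the assertion for each of them, and hence for $\sU$.

Thus $\sP$ is right orthogonal to the localizing subcategory in \ref{no:MDM}(c). It follows that
\[\Hom_{\MDM}(M(\sS),\sP[i])=H^i(\sS,\sP),\]
which is the first formula of the theorem.

If $E=0$, there are no nontrivial modifications, and $\sP_{(S,0)}=\Pic_{C,D}$. This sheaf is $R^1p_*\sO^\times_{S\times C|S\times D}$, for the projection $p:S\times C\to S$ and the Nisnevich topology. The direct image in degree $0$ is trivial since $D\ne0$. Those in degrees $\ge2$ vanish, because $\sO^\times$ has no Nisnevich cohomology in degrees $\ge2$ on a smooth scheme and $S\times D$ is finite over $S$. The Leray spectral sequence gives the second formula.
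\end{proof}

\begin{ex}
Let $m,n\ge1$. The pair $(\P^1,\A^1)$ has no nontrivial modifications, and $\Pic_{\P^1,\infty}=\Z$. Hence $\Hom(M(\P^1,m\infty),M(\P^1,n\infty)[i])$ vanishes for $i\ne0$. For $i=0$ it is
\[\Z\oplus\Big\{1+\sum_{0<j<n}a_j(t)z^j\in\big(k[t,z]/(z^n)\big)^\times\;\Big|\;\deg a_j\le jm/n\Big\}.\]
\end{ex}

\begin{rmk}
The proof of the isomorphism $M(C,D)\cong\ul ah$ works over any field, for $C$ regular and $C\setminus|D|$ smooth. Perfectness is used in Proposition~\ref{prop:P} and in the computation of the morphisms. We do not treat these over imperfect fields.
\end{rmk}

\end{document}
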